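\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}_\Lambda}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dxt}{\,\mathrm{d}x\mathrm{d}t}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\mol}[1]{[\![ #1 ]\!]_h}
\newcommand{\uq}{\boldsymbol{u}^q}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}

\begin{document}

\title[A short proof of H\"older regularity for obstacle problems]
{A short proof of the H\"older regularity for obstacle problems to porous medium type equations}
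\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Moring and Sch\"atzler that locally bounded signed solutions to porous medium type obstacle problems with a H\"older continuous obstacle are locally H\"older continuous. One energy inequality and one sequence of cylinders cover the degenerate and singular ranges, both near zero and away from zero.
\end{abstract}

\maketitle

\section{Introduction}
Consider an open set $\Omega\subset\R^n$, a time $0<T<\infty$ and an exponent $q\in(0,\infty)$. The subject of this note is the obstacle problem for the porous medium type equation
\begin{equation}\label{eq:pde}
	\partial_t\big(|u|^{q-1}u\big)-\Div\mathbf A(x,t,u,\nabla u)=0
	\quad\text{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
which is degenerate for $q<1$ and singular for $q>1$. Of the Carath\'eodory vector field $\mathbf A\colon\Omega_T\times\R\times\R^n\to\R^n$ we only require that, with constants $C_o,C_1>0$,
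\begin{equation}\label{eq:structure}
	\mathbf A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^2
	\quad\text{and}\quad
	|\mathbf A(x,t,u,\xi)|\le C_1|\xi|
\end{equation}
for a.e.~$(x,t)$ and all $(u,\xi)$. A solution stays above a given obstacle $\psi$ and satisfies the variational inequality in Definition~\ref{d.solution}. Both $u$ and $\psi$ may change sign. We give a new proof of the following result of Moring and Sch\"atzler~\cite[Theorem 1.1]{MS}.

\begin{theorem}\label{t.main}
Let $q\in(0,\infty)$, assume \eqref{eq:structure}, and let $\psi\in C^{0;\beta,\frac\beta2}(\Omega_T)$ with $\beta\in(0,1)$. Then every locally bounded local weak solution to the obstacle problem for \eqref{eq:pde} has a representative in $C^{0;\alpha,\frac\alpha2}_{\mathrm{loc}}(\Omega_T)$, where $\alpha\in(0,\beta]$ depends only on $n,q,C_o,C_1$ and $\beta$.
\end{theorem}

Without an obstacle, H\"older continuity of non-negative solutions is due to DiBenedetto and Friedman~\cite{DF} for $q<1$; see~\cite{DGV} for $q>1$. Liao~\cite{Liao} treated signed solutions in both ranges by means of an expansion of positivity. Non-negative solutions to obstacle problems were studied by B\"ogelein, Lukkari and Scheven~\cite{BLS} for $q<1$ and by Cho and Scheven~\cite{CS} for $q>1$. The signed case was settled in~\cite{MS}, and continuity up to the boundary followed in~\cite{MS2}. The proof in~\cite{MS} distinguishes whether $u$ is near zero, positive and away from zero, or negative and away from zero. It uses several De Giorgi type lemmas, logarithmic estimates, and a change of geometry when the iteration passes from one regime to another. Separating the regimes near and away from zero has remained the usual scheme for equations with this time derivative; see~\cite{MS2} and the account in~\cite[Section 1.3]{CHSL}.

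Our proof does not separate these regimes. Suppose that $u$ takes values in an interval $I$, and put $M=\max_{a\in I}|a|$. In a cylinder with time scale $M^{q-1}\rho^2$, \emph{both} truncations $(u-k)_\pm$ satisfy the energy inequality of a uniformly parabolic equation whenever $\frac12M\le|k|\le M$ and the obstacle permits the level. This holds even if $u$ crosses zero on the support of the truncation. The quarter of $I$ next to an endpoint of modulus $M$ always consists of levels of this size, and we place both measure theoretic alternatives inside that quarter. Hence neither $q$ nor $\psi$ appears in Sections~\ref{s.first} and~\ref{s.second}, where the alternatives are treated. The outcome is a single lemma which shortens $I$ (Section~\ref{s.reduction}). Since $M$ changes by at most a factor $2$ in each step, that lemma can be iterated directly (Section~\ref{s.final}).

We also keep the energy inequality in the form it has before Young's inequality is applied. Then a truncation whose gradient is small in $L^1$, and which is small at one time, stays small afterwards. This replaces the logarithmic estimates and the propagation of measure densities. No regularity theorem is quoted, not even for linear equations. Beyond basic properties of Sobolev functions and mollifiers, we use only the inequalities of Sobolev and Poincar\'e.

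Several ingredients are known, although we prove them in full. Lemma~\ref{l.g} is a special case of~\cite[Lemma 2.2]{BDL}, and the comparison map in Lemma~\ref{l.energy} is that of~\cite[Lemma 3.2]{MS}. It is a familiar fact that a truncation which only sees values away from zero behaves as in the uniformly parabolic case; see e.g.~\cite{CLS,MS}. Lemma~\ref{l.first} is the classical iteration of De Giorgi~\cite{DG,LSU}. Lemma~\ref{l.second} combines De Giorgi's pigeonhole choice of a level with the idea of comparing later values of a subsolution with earlier ones through a Poincar\'e inequality, which we take from Guerand~\cite{G} and Guerand and Mouhot~\cite{GM}; see also~\cite{BM}. Our contribution is the choice of levels and cylinders which makes these few tools sufficient.

\section{Definitions and auxiliary results}
We write $\boldsymbol a^q:=|a|^{q-1}a$, with $\boldsymbol 0^q:=0$, and $a_\pm:=\max\{\pm a,0\}$. The notion of solution is the one used in~\cite{MS}. For $\psi\in C^0(\Omega_T)$, let $K_\psi(\Omega_T)$ consist of all
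$$
	v\in C^0\big((0,T);L^{q+1}_{\mathrm{loc}}(\Omega)\big)\cap L^2_{\mathrm{loc}}\big(0,T;H^1_{\mathrm{loc}}(\Omega)\big)
	\quad\text{with }v\ge\psi\text{ a.e.~in }\Omega_T,
$$
and let $K'_\psi(\Omega_T)$ consist of those $v\in K_\psi(\Omega_T)$ with $\partial_tv\in L^{q+1}_{\mathrm{loc}}(\Omega_T)$.

\begin{definition}\label{d.solution}
A local weak solution to the obstacle problem for \eqref{eq:pde} is a function $u\in K_\psi(\Omega_T)$ such that
\begin{equation}\label{eq:vi}
\begin{split}
	0\le{}&\iint_{\Omega_T}\Big[\partial_t\varphi\Big(\tfrac q{q+1}|u|^{q+1}-\uq v\Big)-\varphi\,\uq\partial_tv\Big]\dxt\\
	&+\iint_{\Omega_T}\mathbf A(x,t,u,\nabla u)\cdot\nabla\big(\varphi(v-u)\big)\dxt
\end{split}
\end{equation}
whenever $v\in K'_\psi(\Omega_T)$ and $0\le\varphi\in C_0^\infty(\Omega_T)$.
\end{definition}

The condition $\psi\in C^{0;\beta,\frac\beta2}(\Omega_T)$ means that, for some constant $[\psi]<\infty$,
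$$
	|\psi(x,t)-\psi(y,s)|\le[\psi]\max\big\{|x-y|^\beta,|t-s|^{\frac\beta2}\big\}
	\quad\text{for all }(x,t),(y,s)\in\Omega_T.
$$
For a cylinder $Q=Q_{\rho,s}(z_o):=B_\rho(x_o)\times(t_o-s,t_o)$ with vertex $z_o=(x_o,t_o)$ and for $r>0$, we set $rQ:=Q_{r\rho,r^2s}(z_o)$. We abbreviate $B_r:=B_r(0)$ and $Q_r:=B_r\times(-r^2,0)$.

On $Q=Q_{\rho,s}(z_o)$ we use the time mollification
$$
	\mol f(x,t):=\frac1h\int_{t_o-s}^te^{\frac{\tau-t}h}f(x,\tau)\,\mathrm d\tau,\qquad h>0.
$$
It preserves order, does not increase the $L^\infty$-norm, and satisfies $\partial_t\mol f=\frac1h(f-\mol f)$. Being a convolution with an approximate identity, $\mol f$ converges to $f$ as $h\downarrow0$ in $L^2(t_o-s,t_o;H^1(B_\rho(x_o)))$ if $f$ belongs to this space, and locally uniformly in $Q$ if $f\in C^0(\overline Q)$.

The parabolic Sobolev inequality~\cite[Chapter I, Proposition 3.1]{DB} gives
\begin{equation}\label{eq:sobolev}
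	\bigg(\iint_{Q_2}|f|^{\frac{2(n+2)}n}\dxt\bigg)^{\frac n{n+2}}
	\le c(n)\bigg(\esssup_{-4<t<0}\int_{B_2\times\{t\}}f^2\dx+\iint_{Q_2}|\nabla f|^2\dxt\bigg)
\end{equation}
for $f\in L^\infty(-4,0;L^2(B_2))\cap L^2(-4,0;H^1_0(B_2))$. Poincar\'e's inequality states that $\int_{B_1}|f-\bar f|\dx\le c(n)\int_{B_1}|\nabla f|\dx$ for $f\in W^{1,1}(B_1)$ with mean value $\bar f$. If $f\ge0$, then restricting the left integral to $\{f=0\}$ yields
\begin{equation}\label{eq:poincare}
	\big|\{f=0\}\cap B_1\big|\int_{B_1}f\dx\le c(n)\int_{B_1}|\nabla f|\dx.
\end{equation}

\section{Energy estimates}
The time term in \eqref{eq:vi} produces the quantity
\begin{equation}\label{eq:g}
	\mathfrak g(a,k):=\tfrac q{q+1}|a|^{q+1}-\boldsymbol a^qk+\tfrac1{q+1}|k|^{q+1}
	=q\int_k^a|s|^{q-1}(s-k)\,\mathrm ds.
\end{equation}
In the next lemma only $k$ has to stay away from zero, and $a$ may have either sign.

\begin{lemma}\label{l.g}
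Let $M>0$, $|a|\le M$ and $\frac12M\le|k|\le M$. Then, with $c=c(q)\ge1$,
$$
	\tfrac1cM^{q-1}(a-k)^2\le\mathfrak g(a,k)\le cM^{q-1}(a-k)^2.
$$
\end{lemma}

\begin{proof}
We may assume $a\ne k$. The substitution $s=k(1+\tau)$ gives
$$
	\mathfrak g(a,k)=q|k|^{q-1}(a-k)^2J\big(\tfrac ak-1\big),
	\qquad J(y):=\frac1{y^2}\int_0^y|1+\tau|^{q-1}\tau\,\mathrm d\tau.
$$
The integrand is locally integrable because $q>0$. With $J(0):=\frac12$, the function $J$ is therefore continuous and positive on $\R$. The claim follows since $\frac ak-1\in[-3,1]$ and $|k|/M\in[\frac12,1]$.
\end{proof}

All the information that we take from the variational inequality is expressed by the following class, whose definition does not involve $q$.

\begin{definition}
For $\Lambda\ge1$, the class $\E$ consists of the non-negative functions $w\in C^0([-4,0];L^2(B_2))\cap L^2(-4,0;H^1(B_2))$ such that
\begin{equation}\label{eq:E}
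\begin{split}
	\int_{B_2\times\{t_2\}}&\varphi w^2\dx+\int_{t_1}^{t_2}\!\!\int_{B_2}\varphi|\nabla w|^2\dxt\\
	&\le\Lambda\int_{B_2\times\{t_1\}}\varphi w^2\dx
	+\Lambda\int_{t_1}^{t_2}\!\!\int_{B_2}\big[w|\nabla w||\nabla\varphi|+w^2|\partial_t\varphi|\big]\dxt
\end{split}
\end{equation}
for all $-4\le t_1<t_2\le0$ and all $0\le\varphi\in C^\infty(\overline{Q_2})$ vanishing near $\partial B_2\times[-4,0]$.
\end{definition}

The class $\E$ is invariant under multiplication by positive constants. Let $w\in\E$, and let $\zeta\in C^\infty(\overline{Q_2};[0,1])$ vanish near the parabolic boundary of $Q_2$. Taking $\varphi=\zeta^2$ and $t_1=-4$ in \eqref{eq:E} and using Young's inequality, we obtain
\begin{equation}\label{eq:cacc}
\begin{split}
	\sup_{-4<t<0}\int_{B_2\times\{t\}}(\zeta w)^2\dx&+\iint_{Q_2}|\nabla(\zeta w)|^2\dxt\\
	&\le c(\Lambda)\iint_{Q_2}\big(|\nabla\zeta|^2+|\partial_t\zeta|\big)w^2\dxt.
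\end{split}
\end{equation}

\begin{lemma}\label{l.energy}
There exists $\Lambda=\Lambda(q,C_o,C_1)\ge1$ with the following property. Let $u$ be a local weak solution with obstacle $\psi\in C^0(\Omega_T)$, let $M>0$, and suppose that $|u|\le M$ a.e.~in $Q:=Q_{\rho,M^{q-1}\rho^2}(z_o)\Subset\Omega_T$. Define
\begin{equation}\label{eq:rescale}
	\tilde u(x,t):=u\big(x_o+\tfrac\rho2x,\ t_o+M^{q-1}(\tfrac\rho2)^2t\big)\quad\text{for }(x,t)\in Q_2.
\end{equation}
Then for every level $k$ with $\frac12M\le|k|\le M$ we have
\begin{itemize}
\item[(i)] $(\tilde u-k)_+\in\E$, provided that $k\ge\sup_Q\psi$;
\item[(ii)] $(\tilde u-k)_-\in\E$.
\end{itemize}
\end{lemma}

\begin{proof}
Upper signs refer to (i) and lower signs to (ii). Put $w:=(u-k)_\pm$ and $P(a):=a\mp(a-k)_\pm$, that is, $P(a)=\min\{a,k\}$ in (i) and $P(a)=\max\{a,k\}$ in (ii). In both cases $P$ is non-decreasing and $1$-Lipschitz, and $P(\psi)\ge\psi$ in $Q$.

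Let $0\le\varphi\in C_0^\infty(Q)$, and choose $\chi\in C_0^\infty(Q;[0,1])$ with $\chi=1$ near $\spt\varphi$. Using a partition of unity, fix $\Psi\in C^\infty(\Omega_T)$ with $\Psi\ge\psi$. We define
$$
	v_h:=P(\mol u),\qquad
	\eps_h:=\max_{\spt\chi}\big|\psi-\mol\psi\big|,\qquad
	v:=\chi(v_h+\eps_h)+(1-\chi)\Psi.
$$
On $\spt\chi$ we have $v_h+\eps_h\ge P(\mol\psi)+\eps_h\ge P(\psi)\ge\psi$. Moreover, $v_h$ and $\partial_tv_h$ are bounded and $\nabla v_h\in L^2(Q)$. Thus $v\in K'_\psi(\Omega_T)$.

Almost everywhere on $\{v_h=k\}$ we have $\partial_tv_h=0$, and on the complement $v_h=\mol u$ and $\partial_tv_h=\frac1h(u-v_h)$. Hence $(\uq-\boldsymbol v_h^q)\partial_tv_h\ge0$, and so
$$
	-\iint_Q\varphi\,\uq\partial_tv_h\dxt
	\le-\iint_Q\varphi\,\boldsymbol v_h^q\partial_tv_h\dxt
	=\iint_Q\partial_t\varphi\,\tfrac1{q+1}|v_h|^{q+1}\dxt.
$$
We use this in \eqref{eq:vi} and let $h\downarrow0$. Then $\eps_h\to0$, and $v_h\to P(u)=u\mp w$ in $L^2(Q)$ with $|v_h|\le M$. The gradients $\nabla v_h$ are bounded in $L^2(Q)$, so they converge weakly to $\nabla P(u)$. With $G:=\mathfrak g(u,P(u))$, we infer from \eqref{eq:g} and \eqref{eq:structure} that
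\begin{align*}
	0&\le\iint_Q\big[G\,\partial_t\varphi\mp\mathbf A(x,t,u,\nabla u)\cdot\nabla(\varphi w)\big]\dxt\\
	&\le\iint_Q\big[G\,\partial_t\varphi-C_o\varphi|\nabla w|^2+C_1w|\nabla w||\nabla\varphi|\big]\dxt.
\end{align*}

Write $B=B_\rho(x_o)$. Since $u$ is bounded in $Q$ and continuous in time with values in $L^{q+1}(B)$, both $w$ and $G$ are continuous with values in $L^2(B)$ on the closed time interval of $Q$. Let $t_1<t_2$ lie in this interval, and let $0\le\varphi\in C^\infty(\overline Q)$ vanish near the lateral boundary. We apply the last inequality to the product of $\varphi$ with cut-off functions in time which increase to the indicator function of $(t_1,t_2)$. In the limit,
\begin{align*}
	\int_{B\times\{t_2\}}&\varphi G\dx+C_o\int_{t_1}^{t_2}\!\!\int_B\varphi|\nabla w|^2\dxt\\
	&\le\int_{B\times\{t_1\}}\varphi G\dx
	+\int_{t_1}^{t_2}\!\!\int_B\big[C_1w|\nabla w||\nabla\varphi|+G|\partial_t\varphi|\big]\dxt.
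\end{align*}
Now $G=\mathfrak g(u,k)$ where $w>0$, and $G=0$ elsewhere. Therefore Lemma~\ref{l.g} gives $\frac1cM^{q-1}w^2\le G\le cM^{q-1}w^2$. After inserting these bounds and changing variables as in \eqref{eq:rescale}, every term carries the same factor $M^{q-1}(\frac\rho2)^n$. Dividing by it proves \eqref{eq:E}.
\end{proof}

\section{First alternative}\label{s.first}
In this section and the next, $c$ denotes constants depending only on $n$ and $\Lambda$. The first alternative is the case in which a truncation is small in the mean.

\begin{lemma}\label{l.first}
There exists $\nu=\nu(n,\Lambda)\in(0,1)$ with the following property. Let $r\in(0,1]$ and $d>0$, and let $w\ge0$ satisfy $(w-\ell)_+\in\E$ for all $\ell\in[0,d]$. If
$$
	\iint_{Q_r}w^2\dxt\le\nu d^2r^{n+2},
$$
then $w\le d$ a.e.~in $Q_{r/2}$.
\end{lemma}

\begin{proof}
For $j\in\N_0$ let $r_j:=\frac r2(1+2^{-j})$, $w_j:=\big(w-(1-2^{-j})d\big)_+$, and
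$$
	Y_j:=\frac1{d^2r^{n+2}}\iint_{Q_{r_j}}w_j^2\dxt,\qquad
	A_j:=\{w_{j+1}>0\}\cap Q_{r_j}.
$$
Since $w_j>2^{-j-1}d$ on $A_j$, we have $|A_j|\le4^{j+1}r^{n+2}Y_j$. Take $\zeta$ as in \eqref{eq:cacc} with $\zeta=1$ in $Q_{r_{j+1}}$, $\zeta=0$ in $Q_2\setminus Q_{r_j}$ and $|\nabla\zeta|^2+|\partial_t\zeta|\le c\,4^jr^{-2}$. H\"older's inequality, \eqref{eq:sobolev}, \eqref{eq:cacc} and $w_{j+1}\le w_j$ give
\begin{align*}
	\iint_{Q_{r_{j+1}}}w_{j+1}^2\dxt
	&\le|A_j|^{\frac2{n+2}}\bigg(\iint_{Q_2}(\zeta w_{j+1})^{\frac{2(n+2)}n}\dxt\bigg)^{\frac n{n+2}}\\
	&\le\frac{c\,4^j}{r^2}|A_j|^{\frac2{n+2}}\iint_{Q_{r_j}}w_j^2\dxt.
\end{align*}
Thus $Y_{j+1}\le c_*16^jY_j^{1+\frac2{n+2}}$ with $c_*=c_*(n,\Lambda)\ge1$. Define $\nu$ by $c_*\nu^{\frac2{n+2}}=4^{-(n+2)}$. Since $Y_0\le\nu$, induction shows that $Y_j\le4^{-(n+2)j}\nu$ for all $j$. Hence $(w-d)_+=0$ a.e.~in $Q_{r/2}$.
\end{proof}

\section{Second alternative}\label{s.second}
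In the second alternative a non-negative function exceeds a fixed level on a portion of the cylinder, which may be small.

\begin{lemma}\label{l.second}
Let $\gamma\in(0,1)$ and $r:=\frac12\sqrt\gamma$. There exists $\eta=\eta(n,\Lambda,\gamma)\in(0,\frac1{16}]$ with the following property. Let $v\ge0$ satisfy $(v-k)_-\in\E$ for all $k\in(0,\frac18]$. If
$$
	\big|\{v>\tfrac18\}\cap Q_1\big|>\gamma|Q_1|,
$$
then $v\ge\eta$ a.e.~in $Q_{r/2}$.
\end{lemma}

\begin{proof}
Write $w_k:=(v-k)_-$. Since $0\le w_k\le k$, estimate \eqref{eq:cacc} shows that
\begin{equation}\label{eq:gradL2}
	\|\nabla w_k\|_{L^2(Q_1)}\le ck\quad\text{for all }k\in(0,\tfrac18].
\end{equation}

We first select a level at which the gradient is small in $L^1$. Let $N\ge8$ be an integer to be fixed below. The $N^2$ sets $S_k:=\{k/N\le v<k\}\cap Q_1$ with $k=N^{-1},N^{-2},\dots,N^{-N^2}$ are disjoint. Hence we can fix one of these levels $k$ with $|S_k|\le N^{-2}|Q_1|$. Almost everywhere in $Q_1\setminus S_k$ we have $\nabla w_k=\nabla w_{k/N}$. By the Cauchy--Schwarz inequality and \eqref{eq:gradL2},
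\begin{equation}\label{eq:gradL1}
	\iint_{Q_1}|\nabla w_k|\dxt
	\le|S_k|^{\frac12}\|\nabla w_k\|_{L^2(Q_1)}+|Q_1|^{\frac12}\|\nabla w_{k/N}\|_{L^2(Q_1)}
	\le\frac{ck}N.
\end{equation}

Next, we find a time at which $w_k$ is small. By assumption, $w_k$ vanishes on a subset of $B_1\times(-1,-r^2)$ of measure at least $(\gamma-r^2)|B_1|=\frac34\gamma|B_1|$. Let $t_1$ minimize the continuous function $t\mapsto\int_{B_1\times\{t\}}w_k\dx$ on $[-1,-r^2]$. Applying \eqref{eq:poincare} to $w_k(\cdot,t)$ and integrating over $t\in(-1,-r^2)$, we get
$$
	\tfrac34\gamma|B_1|\int_{B_1\times\{t_1\}}w_k\dx\le c\iint_{Q_1}|\nabla w_k|\dxt\le\frac{ck}N.
$$

Finally, $w_k$ stays small after time $t_1$. Indeed, use \eqref{eq:E} with a time independent $\varphi\in C_0^\infty(B_1;[0,1])$ which equals $1$ on $B_{1/2}\supset B_r$. Together with $w_k\le k$, the last estimate and \eqref{eq:gradL1}, this gives for every $t_2\in(-r^2,0)$
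$$
	\int_{B_r\times\{t_2\}}w_k^2\dx
	\le ck\int_{B_1\times\{t_1\}}w_k\dx+ck\iint_{Q_1}|\nabla w_k|\dxt
	\le\frac{ck^2}{\gamma N}.
$$
Fix $N=N(n,\Lambda,\gamma)$ so large that $\frac c{\gamma N}\le\frac14\nu r^n$. Then $\iint_{Q_r}w_k^2\dxt\le\nu(\frac k2)^2r^{n+2}$. As $(w_k-\ell)_+=w_{k-\ell}\in\E$ for $\ell\in[0,\frac k2]$, Lemma~\ref{l.first} applies with $d=\frac k2$. We conclude that $v\ge\frac k2\ge\frac12N^{-N^2}=:\eta$ a.e.~in $Q_{r/2}$.
\end{proof}

\section{Reduction of oscillation}\label{s.reduction}
The following lemma makes no assumption on the position of the interval $[\mu^-,\mu^+]$ relative to zero.

\begin{lemma}\label{l.reduction}
There exist $\sigma\in(0,1)$ and $\eta\in(0,\frac1{16}]$, depending only on $n,q,C_o,C_1$, with the following property. Let $u$ be a local weak solution with obstacle $\psi\in C^0(\Omega_T)$. For real numbers $\mu^-<\mu^+$ put $\omega:=\mu^+-\mu^-$ and $M:=\max\{-\mu^-,\mu^+\}$, and let $Q:=Q_{\rho,M^{q-1}\rho^2}(z_o)\Subset\Omega_T$. If
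$$
	\mu^-\le u\le\mu^+\ \text{ a.e.~in }Q
	\qquad\text{and}\qquad
	\osc_Q\psi\le\tfrac1{16}\omega,
$$
then
$$
	u\ge\mu^-+\eta\omega\ \text{ a.e.~in }\sigma Q
	\qquad\text{or}\qquad
	u\le\mu^+-\eta\omega\ \text{ a.e.~in }\sigma Q.
$$
\end{lemma}

\begin{proof}
Take $\Lambda$ from Lemma~\ref{l.energy} and $\nu$ from Lemma~\ref{l.first}. Let $r$ and $\eta$ be given by Lemma~\ref{l.second} for $\gamma:=\min\big\{\frac12,\frac\nu{64|Q_1|}\big\}$, and put $\sigma:=\frac r4$.

If $\sup_Q\psi>\mu^-+\frac18\omega$, then $u\ge\psi\ge\mu^-+\frac1{16}\omega$ a.e.~in $Q$ and we are done. So assume that $\sup_Q\psi\le\mu^-+\frac18\omega$. With $\tilde u$ as in \eqref{eq:rescale}, let $v\colon Q_2\to[0,1]$ be the normalized distance of $\tilde u$ from an endpoint of modulus $M$:
$$
	v:=\frac{\tilde u-\mu^-}\omega\quad\text{if }M=-\mu^-,
	\qquad\quad
	v:=\frac{\mu^+-\tilde u}\omega\quad\text{otherwise}.
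$$
We claim that
\begin{equation}\label{eq:levels}
	(v-k)_-\in\E\ \text{ for }k\in(0,\tfrac18],
	\qquad
	(v-k)_+\in\E\ \text{ for }k\in[\tfrac18,\tfrac14].
\end{equation}
In the first case $\omega(v-k)_\pm=(\tilde u-k')_\pm$ with $k'=\mu^-+k\omega$, and in the second case $\omega(v-k)_\pm=(\tilde u-k')_\mp$ with $k'=\mu^+-k\omega$. Since $\omega\le2M$ and $k\le\frac14$, we always have $|k'|=M-k\omega\in[\frac12M,M]$. The truncation $(\tilde u-k')_+$ occurs in \eqref{eq:levels} only for $k\ge\frac18$ in the first case and for $k\le\frac18$ in the second. In either event $k'\ge\mu^-+\frac18\omega\ge\sup_Q\psi$. Thus \eqref{eq:levels} follows from Lemma~\ref{l.energy}.

If $|\{v>\frac18\}\cap Q_1|\le\gamma|Q_1|$, then $w:=(v-\frac18)_+$ satisfies $\iint_{Q_1}w^2\dxt\le\frac\nu{64}$. Lemma~\ref{l.first} with radius $1$ and $d=\frac18$ yields $v\le\frac14\le1-\eta$ a.e.~in $Q_{1/2}$. Otherwise, Lemma~\ref{l.second} yields $v\ge\eta$ a.e.~in $Q_{r/2}$. Since $\sigma Q_2=Q_{r/2}\subset Q_{1/2}$, scaling back proves the lemma.
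\end{proof}

\section{The final argument}\label{s.final}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix open sets $U\Subset U'\Subset\Omega_T$ and $M_0>0$ with $|u|\le M_0$ a.e.~in $U'$, and write $\theta:=M_0^{q-1}$. Choose $R>0$ so small that $Q_{R,\theta R^2}(z_o)\subset U'$ for every $z_o\in U$ and $[\psi]\big(\max\{2,\sqrt\theta\}R\big)^\beta\le\frac18M_0$. For $z_o\in U$ and $Q:=Q_{R,\theta R^2}(z_o)$ we then have
\begin{equation}\label{eq:oscpsi}
	\osc_{rQ}\psi\le\tfrac18M_0r^\beta\quad\text{for all }r\in(0,1].
\end{equation}
With $\sigma$ and $\eta$ from Lemma~\ref{l.reduction}, set
$$
	\delta:=\max\{1-\eta,\sigma^\beta\}\in[\tfrac{15}{16},1),\qquad
	\lambda:=2^{-\frac{|q-1|}2}\sigma,\qquad
	\kappa:=2^{-|q-1|}\sigma.
$$
We construct closed intervals $I_j$ of length $|I_j|=2M_0\delta^j$, $j\in\N_0$, such that, with
$$
	M_j:=\max_{a\in I_j}|a|,\qquad\rho_j:=\lambda^jR,\qquad
	Q^{(j)}:=Q_{\rho_j,M_j^{q-1}\rho_j^2}(z_o),
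$$
there holds
\begin{equation}\label{eq:induction}
	u\in I_j\ \text{ a.e.~in }Q^{(j)}
	\qquad\text{and}\qquad
	\kappa^jQ\subset Q^{(j)}\subset\sigma^jQ.
\end{equation}

We start with $I_0:=[-M_0,M_0]$. Suppose that \eqref{eq:induction} holds for some $j$. By \eqref{eq:oscpsi},
$$
	\osc_{Q^{(j)}}\psi\le\tfrac18M_0\sigma^{j\beta}\le\tfrac1{16}|I_j|,
$$
so Lemma~\ref{l.reduction} applies to $I_j$ and $Q^{(j)}$. Removing a piece of length $(1-\delta)|I_j|\le\eta|I_j|$ from the appropriate end of $I_j$, we obtain a closed interval $I_{j+1}$ with $u\in I_{j+1}$ a.e.~in $\sigma Q^{(j)}$. The removed length is at most $\frac1{16}\cdot2M_j$, whence $\frac12M_j\le M_{j+1}\le M_j$. Consequently, the ratios of the radii and of the heights of $Q^{(j+1)}$ and $Q^{(j)}$ are
$$
	\lambda\in[\kappa,\sigma]
	\qquad\text{and}\qquad
	\lambda^2\Big(\frac{M_{j+1}}{M_j}\Big)^{q-1}\in[\kappa^2,\sigma^2].
$$
This means that $\kappa Q^{(j)}\subset Q^{(j+1)}\subset\sigma Q^{(j)}$, and \eqref{eq:induction} follows for $j+1$.

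Define $\alpha$ by $\kappa^\alpha=\delta$. Then $0<\alpha\le\beta$, because $\kappa^\beta\le\delta<1$. Given $r\in(0,1]$, choose $j\in\N_0$ with $\kappa^{j+1}<r\le\kappa^j$. From \eqref{eq:induction} we obtain
\begin{equation}\label{eq:decay}
	\essosc_{rQ}u\le2M_0\delta^j\le4M_0\delta^{j+1}\le4M_0r^\alpha,
\end{equation}
and this holds for every vertex $z_o\in U$.

Let $(x_1,t_1),(x_2,t_2)\in U$ be distinct Lebesgue points of $u$ with $t_1\le t_2$, and put
$$
	r:=\frac2R\max\Big\{|x_1-x_2|,\ \sqrt{(t_2-t_1)/\theta}\Big\}.
$$
If $r\le1$, both points lie in the open cylinder $rQ$ with vertex $z_o=(x_2,t_2+\eps)\in U$, provided that $\eps>0$ is small. Hence \eqref{eq:decay} gives
$$
	|u(x_1,t_1)-u(x_2,t_2)|\le4M_0r^\alpha.
$$
For $r>1$ the same bound follows from $|u|\le M_0$. Thus $u$ agrees a.e.~in $U$ with a function in $C^{0;\alpha,\frac\alpha2}(U)$. Since $U\Subset\Omega_T$ was arbitrary and $\alpha$ depends only on $n,q,C_o,C_1$ and $\beta$, the theorem is proved.
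\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL}
V.~B\"ogelein, F.~Duzaar and N.~Liao,
\emph{On the H\"older regularity of signed solutions to a doubly nonlinear equation},
J. Funct. Anal. 281 (2021), 109173.

\bibitem{BLS}
V.~B\"ogelein, T.~Lukkari and C.~Scheven,
\emph{H\"older regularity for degenerate parabolic obstacle problems},
Ark. Mat. 55 (2017), 1--39.

\bibitem{BM}
G.~Brigati and C.~Mouhot,
\emph{Introduction to quantitative De Giorgi methods},
arXiv:2510.11481.

\bibitem{CHSL}
F.~M.~Cassanello, E.~Henriques, L.~Kurki Sch\"atzler and N.~Liao,
\emph{Critical regularity for doubly nonlinear equations},
arXiv:2612.12355.

\bibitem{CLS}
H.~A.~Chang-Lara and M.~S.~Santos,
\emph{H\"older regularity for non-variational porous media type equations},
arXiv:2108.00464.

\bibitem{CS}
Y.~Cho and C.~Scheven,
\emph{H\"older regularity for singular parabolic obstacle problems of porous medium type},
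Int. Math. Res. Not. IMRN (2020), 1671--1717.

\bibitem{DG}
E.~De Giorgi,
\emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari},
Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) 3 (1957), 25--43.

\bibitem{DB}
E.~DiBenedetto,
\emph{Degenerate parabolic equations},
Universitext, Springer, New York, 1993.

\bibitem{DF}
E.~DiBenedetto and A.~Friedman,
\emph{H\"older estimates for nonlinear degenerate parabolic systems},
J. Reine Angew. Math. 357 (1985), 1--22.

\bibitem{DGV}
E.~DiBenedetto, U.~Gianazza and V.~Vespri,
\emph{Harnack's inequality for degenerate and singular parabolic equations},
Springer Monographs in Mathematics, Springer, New York, 2012.

\bibitem{G}
J.~Guerand,
\emph{Quantitative regularity for parabolic De Giorgi classes},
arXiv:1903.07421.

\bibitem{GM}
J.~Guerand and C.~Mouhot,
\emph{Quantitative De Giorgi methods in kinetic theory},
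arXiv:2103.09646.

\bibitem{LSU}
O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva,
\emph{Linear and quasilinear equations of parabolic type},
Transl. Math. Monogr. 23, Amer. Math. Soc., Providence, 1968.

\bibitem{Liao}
N.~Liao,
\emph{A unified approach to the H\"older regularity of solutions to degenerate and singular parabolic equations},
J. Differential Equations 268 (2020), 5704--5750.

\bibitem{MS}
K.~Moring and L.~Sch\"atzler,
\emph{On the H\"older regularity for obstacle problems to porous medium type equations},
arXiv:2202.11565.

\bibitem{MS2}
K.~Moring and L.~Sch\"atzler,
\emph{Continuity up to the boundary for obstacle problems to porous medium type equations},
arXiv:2306.06009.

\end{thebibliography}

\end{document}
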